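\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Existence for cut-off elliptic equations]
{A short proof of Krylov's existence theorem for fully nonlinear
elliptic equations without convexity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a uniformly elliptic operator that is merely measurable in
$x$ and need not be convex. N.V.~Krylov proved that, for a suitable
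convex operator $P$, the Dirichlet problem for the cut-off equation
$\max(H[v],P[v]-K)=0$ has a unique solution with locally bounded second
derivatives. We prove this theorem, with all its estimates, by a single
approximation, in which $H$ enters only through a bounded right-hand
side of an equation for $P$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns operators
$$
H[v](x)=H(v(x),Dv(x),D^{2}v(x),x),\qquad x\in\bR^{d},
$$
where $Dv=(D_{i}v)$ is the gradient of $v$ and $D^{2}v=(D_{ij}v)$ is its
Hessian. We write $H=H(u,x)$ with
$$
u=(u',u''),\qquad u'=(u'_{0},u'_{1},\dots,u'_{d})\in\bR^{d+1},
\qquad u''\in\cS .
$$
Here $\cS$ is the space of symmetric $d\times d$ matrices, and the norm
$|u''|$ is the sum of the absolute values of the eigenvalues
$\lambda_{k}(u'')$. Repeated indices are summed from $1$ to $d$, and
$t^{\pm}=\max(\pm t,0)$.

For $\sigma\in(0,1]$ let $\cA_{\sigma}$ be the compact convex set of
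$(a,b,c)\in\cS\times\bR^{d}\times\bR$ such that
$$
\sigma I\le a\le\sigma^{-1}I,\qquad |b_{i}|\le\sigma^{-1},
\qquad 0\le c\le\sigma^{-1}.
$$
The corresponding Pucci operator is
\begin{align*}
P_{\sigma}(u)&=\max_{(a,b,c)\in\cA_{\sigma}}
(a_{ij}u''_{ij}+b_{i}u'_{i}-cu'_{0})\\
&=\sum_{k=1}^{d}\big(\sigma^{-1}\lambda_{k}^{+}(u'')
-\sigma\lambda_{k}^{-}(u'')+\sigma^{-1}|u'_{k}|\big)
+\sigma^{-1}(u'_{0})^{-}.
\end{align*}
A number $\delta\in(0,1]$ is fixed throughout.

\begin{assumption}\label{as}
(i) $H(u,x)$ is measurable in $x$ and Lipschitz continuous in $u$.

(ii) Wherever $H(\cdot,x)$ is differentiable,
$$
\big((H_{u''_{ij}}),\,(H_{u'_{1}},\dots,H_{u'_{d}}),\,-H_{u'_{0}}\big)
\in\cA_{\delta}.
$$

(iii) The number $\bar H=\sup_{x}|H(0,x)|$ is finite.
\end{assumption}

We also fix a bounded open set $\Omega\subset\bR^{d}$ of class $C^{2}$,
a function $g\in C^{1,1}(\bar\Omega)$, and a number $K\ge0$, and we put
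$\rho(x)=\dist(x,\bR^{d}\setminus\Omega)$. The following is Theorem 1.1
of Krylov \cite{Kr12}, with an explicit choice of $\hat\delta$ and $P$.

\begin{theorem}\label{main}
Let $\hat\delta=\delta/2$ and $P=P_{\hat\delta}$. Thus $P$ is determined
by $d$ and $\delta$, is convex and positive homogeneous of degree one,
and satisfies Assumption \ref{as} with the constant $\hat\delta$.
If $H$ satisfies Assumption \ref{as}, then the problem
\begin{equation}\label{cut}
\max(H[v],P[v]-K)=0\quad\text{a.e.\ in }\Omega,\qquad
v=g\quad\text{on }\partial\Omega
\end{equation}
has exactly one solution
$v\in C^{0,1}(\bar\Omega)\cap C^{1,1}_{loc}(\Omega)$.
For all $p\in(d,\infty)$ it satisfies
\begin{gather}
|v|,\ |Dv|,\ \rho|D^{2}v|\le N(\bar H+K+\|g\|_{C^{1,1}(\Omega)})
\quad\text{a.e.\ in }\Omega,\label{est1}\\
\|v\|_{W^{2}_{p}(\Omega)}\le N_{p}(\bar H+K+\|g\|_{W^{2}_{p}(\Omega)}),
\label{est2}\\
\|v\|_{C^{\alpha}(\Omega)}\le
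N(\|H[0]\|_{L_{d}(\Omega)}+\|g\|_{C^{\alpha}(\Omega)}),\label{est3}
\end{gather}
with $\alpha=\alpha(d,\delta)\in(0,1)$, $N=N(\Omega,\delta)$, and
$N_{p}=N_{p}(\Omega,\delta,p)$.
\end{theorem}

\begin{remark}
We obtain the Hessian bound in \eqref{est1} from a stronger one:
for all $p\in(d,\infty)$,
\begin{equation}\label{est4}
\rho^{d/p}|D^{2}v|\le N_{p}(\bar H+K+\|g\|_{W^{2}_{p}(\Omega)})
\quad\text{a.e.\ in }\Omega.
\end{equation}
The proof also covers the particular $P$ constructed in \cite{Kr12};
see Remark \ref{otherP}.
\end{remark}

The proof in \cite{Kr12} is based on finite-difference equations. After
four successive reductions, $H$ is rewritten in terms of pure second
derivatives by the representation theorem of \cite{Kr11}. The second
differences of the discrete solutions are then bounded by a long
computation of Bernstein type. Finite-difference equations also underlie
the parabolic versions \cite{DK13,Kr13} and the later elliptic version
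\cite{Kr17}; see also the monograph \cite{Kr18}. In \cite{Kr17} the
Lipschitz condition in $u'$ is relaxed, an extension we do not pursue.

Two lines of regularity theory are close to Theorem \ref{main}. Pimentel
and Teixeira \cite{PT16} prove $W^{2}_{p}$ estimates for viscosity
solutions of equations that are convex at infinity. Figalli and
Shahgholian \cite{FS14} and Indrei and Minne \cite{IM16} prove, by BMO
estimates and a dyadic iteration, that a $W^{2}_{d}$ function is locally
$C^{1,1}$ if it solves a convex equation in an open set and has bounded
Hessian outside it. None of the results mentioned so far is used below.

Our approximate solutions solve
$$
P[v_{h}]=\beta(-G_{h}[v_{h}]/h),
$$
where $\beta$ is the truncation to $[-\bar H,K]$ and $G_{h}$ is a
monotone approximation of $H$ containing second differences instead of
second derivatives. Since the right-hand side is bounded and of lower
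order, solvability and \eqref{est2} come at once from the theory of the
single operator $P$. We arrange that $P[v_{h}]$ takes its largest value
$K$ wherever the discrete Laplacian of $v_{h}$ is very negative.
Convexity of $P$ and the local maximum principle then bound this
Laplacian from below. In the limit, that bound and $P[v]\le K$ control
the whole Hessian. The limit is taken pointwise almost everywhere, so
$H$ never has to be smoothed in $x$.

From the nonlinear theory we use only the $W^{2}_{p}$ solvability of
$P[v]=f$. This is a constant-coefficient case of the theorem of Dong,
Krylov, and Li \cite{DKL} on which the proof of \eqref{est2} in
\cite{Kr12} also rests. There it is invoked at the end and is not needed
for \eqref{est1} in the model case, whereas here it is the starting
point.

Several ideas are borrowed. The observation that $P[v]=K$ where the
Hessian is large, and that this should be exploited for differences, is
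Krylov's \cite{Kr12}. Bounded penalties come from the work of Lewy and
Stampacchia \cite{LS69} on the obstacle problem. Monotone difference
approximations of general operators appear in \cite{KT92}, and the
principle that monotone consistent approximations converge is that of
\cite{Ev80,BS91}. The local maximum principle is applied to second
differences in \cite[Chapter 6]{CC95}. Lemma \ref{touch}, which takes
the place of the limit theorems of \cite[Section 3.5]{Kr85}, combines
Bony's argument \cite{Bo67} with the sliding paraboloids of
\cite{Ca97,Sa07}.

Section \ref{known} states the results we quote and disposes of
uniqueness and \eqref{est3}. In Section \ref{form} we modify $H$ and
extend it to second differences. Section \ref{aux} treats the
approximate equation, and Section \ref{proof} passes to the limit.

Unless something else is indicated, $N$ denotes constants depending only
on $\Omega$ and $\delta$, and $N_{p}$ may depend on $p$ as well. Their
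values can vary from line to line.

\section{Some known results}\label{known}

Call $F(u,x)$ \emph{$\sigma$-elliptic} if it is measurable in $x$ and
\begin{equation}\label{ell}
F(u,x)-F(\tilde u,x)\le P_{\sigma}(u-\tilde u)
\quad\text{for all }u,\tilde u,x.
\end{equation}
Such an $F$ is Lipschitz in $u$ and nondecreasing in $u''$. The maximum
and the minimum of two $\sigma$-elliptic functions are
$\sigma$-elliptic. Since $\cA_{\delta}$ is convex, mollification in $u$
shows that $H$ is $\delta$-elliptic. Clearly $P$ is
$\hat\delta$-elliptic.

Let $\bL_{\sigma}$ be the set of operators
$L=a_{ij}D_{ij}+b_{i}D_{i}-c$ with measurable $\cA_{\sigma}$-valued
coefficients, and write $L^{0}=a_{ij}D_{ij}+b_{i}D_{i}$. By \eqref{ell},
$F(u,x)-F(\tilde u,x)$ lies between the least and the greatest of the
values at $u-\tilde u$ of the linear forms defining $P_{\sigma}$. Taking
a convex combination of two extremal forms, we find for any
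$v,w\in W^{2}_{d,loc}$ an $L\in\bL_{\sigma}$ such that
\begin{equation}\label{lin}
F[v]-F[w]=L(v-w)\quad\text{a.e.}
\end{equation}

We need three classical facts about $L\in\bL_{\sigma}$. In them, and in
Theorem \ref{convex}, the constants depend on $\sigma$ instead of
$\delta$. By $B_{r}(y)$ we denote the open ball with center $y$ and
radius $r$.

\smallskip
(A) \emph{Alexandrov's estimate} \cite[Theorem 9.1]{GT}. If
$w\in C(\bar\Omega)\cap W^{2}_{d,loc}(\Omega)$, then
$$
\sup_{\Omega}|w|\le\sup_{\partial\Omega}|w|+N\|Lw\|_{L_{d}(\Omega)}.
$$

(B) \emph{The local maximum principle} \cite[Theorem 9.20]{GT}. If
$B=B_{r}(y)\subset\Omega$, $w\in W^{2}_{d}(B)$, $w\ge0$, and $Lw\ge0$
a.e.\ in $B$, then for every $q>0$
$$
w(y)\le N_{q}\Big(r^{-d}\int_{B}w^{q}\,dx\Big)^{1/q}.
$$

(C) \emph{The Krylov--Safonov estimates}
\cite[Corollaries 9.24 and 9.28]{GT}. Choose $R_{0}\in(0,1]$ so that
each point of $\partial\Omega$ is the vertex of an exterior cone of
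height $R_{0}$ and aperture $\pi/2$. There are $\gamma,N_{0}>0$,
depending only on $d$ and $\sigma$, with the following property. If
$w\in W^{2}_{d}(\Omega)$, $0<r<R\le R_{0}$, and either
$B_{R}(y)\subset\Omega$ or $y\in\partial\Omega$, then
$$
\osc_{\Omega\cap B_{r}(y)}w\le N_{0}\Big[\Big(\frac rR\Big)^{\gamma}
\osc_{\Omega\cap B_{R}(y)}w+R\|L^{0}w\|_{L_{d}(\Omega)}
+\osc_{\partial\Omega\cap B_{R}(y)}w\Big],
$$
the oscillation over the empty set being zero.

\smallskip
The next statement is Theorem 1.2 of \cite{DKL}, applied with
$F=P(0,u'')$, $G=P(u)-P(0,u'')-f(x)$, and $\chi\equiv0$ in the notation
of that paper. See also \cite{Wi09}.

\begin{theorem}\label{convex}
Let $P(u)$ be independent of $x$, $\sigma$-elliptic, convex, and
positive homogeneous of degree one. For $p\in(d,\infty)$ and bounded
measurable $f$ there is a unique $v\in W^{2}_{p}(\Omega)$ with $P[v]=f$
a.e.\ in $\Omega$ and $v=g$ on $\partial\Omega$. It satisfies
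$$
\|v\|_{W^{2}_{p}(\Omega)}\le
N_{p}\big(\sup_{\Omega}|f|+\|g\|_{W^{2}_{p}(\Omega)}\big).
$$
\end{theorem}

By uniqueness, this $v$ does not depend on $p$. Recall also that for
$p>d$ the embedding $W^{2}_{p}(\Omega)\subset C^{1}(\bar\Omega)$ is
compact, and that a function in $W^{2}_{p}(\Omega)$ has at almost every
point a second-order Taylor expansion given by its Sobolev derivatives
(apply \cite[Section 6.2]{EG} to its gradient).

As is noted in \cite{Kr12}, two assertions of Theorem \ref{main} belong
to the linear theory. We include the details; (C) is used nowhere else.

\begin{lemma}\label{linear}
Problem \eqref{cut} has at most one solution in
$C(\bar\Omega)\cap W^{2}_{d,loc}(\Omega)$. A solution of class
$W^{2}_{d}(\Omega)$ satisfies \eqref{est3}.
\end{lemma}

\begin{proof}
The function $F=\max(H,P-K)$ is $\hat\delta$-elliptic, so uniqueness
follows from \eqref{lin} and (A).

Take $\tau\in(0,1/4)$ with $N_{0}(4\tau)^{\gamma}\le1/2$, put
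$\theta=\tau^{2}$, and take $\alpha\in(0,1)$ with $\theta^{\alpha}>1/2$.
These numbers depend only on $d$ and $\delta$. Let
$J=\|H[0]\|_{L_{d}(\Omega)}+\|g\|_{C^{\alpha}(\Omega)}$. By \eqref{lin}
we have $Lv=-F[0]$ with $L\in\bL_{\hat\delta}$, and $|F[0]|\le|H[0]|$.
Hence $\sup|v|\le NJ$ by (A), and $\|L^{0}v\|_{L_{d}(\Omega)}\le NJ$.

Fix $y\in\Omega$, let $\omega(R)$ be the oscillation of $v$ over
$\Omega\cap B_{R}(y)$, and let $R\le R_{0}$. If $\rho(y)\ge\tau R$,
apply (C) to $B_{\theta R}(y)\subset B_{\tau R}(y)$. Otherwise take
$z\in\partial\Omega$ with $|y-z|<\tau R$ and apply (C) to the two middle
balls in
$$
B_{\theta R}(y)\subset B_{2\tau R}(z)\subset B_{R/2}(z)\subset B_{R}(y).
$$
In both cases $\omega(\theta R)\le\omega(R)/2+NJR^{\alpha}$. Since
$\theta^{\alpha}>1/2$, iteration gives
$\omega(\theta^{k}R_{0})\le NJ\theta^{k\alpha}$ for all $k\ge0$, and
\eqref{est3} follows.
\end{proof}

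\section{Reducing Theorem \ref{main} and writing $H$ in a special form}
\label{form}

Both $H$ and $\tr u''$ are $\delta$-elliptic. Together with the explicit
formula for $P_{\sigma}$ this gives
\begin{equation}\label{gap}
\max\big(H(u,x)-\bar H,\ \tr u''\big)\le P_{\delta}(u)
\le P(u)-(\delta/2)|u''|.
\end{equation}
Set
$$
M=2(\bar H+K)/\delta,\qquad G(u,x)=\min\big(H(u,x),\ \tr u''+M\big).
$$
Then $G$ is $\delta$-elliptic and $G\le P+\bar H$. The next lemma shows
that it is enough to solve \eqref{cut} with $G$ instead of $H$.

\begin{lemma}\label{reduce}
If $\max(G,P-K)=0$ at a point $(u,x)$, then $\max(H,P-K)=0$ at that
point.
\end{lemma}

\begin{proof}
We have $P\le K$. If $H>0$, then \eqref{gap} gives $|u''|<M$, so
$\tr u''+M>0$ and $G>0$, which is false. Thus $H\le0$, and
$0\ge\max(H,P-K)\ge\max(G,P-K)=0$.
\end{proof}

Let $\Sigma$ be the unit sphere of $\bR^{d}$ and $e_{1},\dots,e_{d}$ the
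standard basis. We identify $X\in\cS$ with the function
$X_{ij}\xi_{i}\xi_{j}$ of $\xi\in\Sigma$. This embeds $\cS$ in
$C(\Sigma)$, preserves the order, and sends $I$ to the constant $1$. For
$\phi\in C(\Sigma)$ define
$$
\cG(u',\phi,x)=\sup\{G(u',X,x):X\in\cS,\ X\le\phi\}.
$$

\begin{lemma}\label{extend}
The function $\cG$ is finite, is measurable in $x$, and equals $G$ when
$\phi\in\cS$. Moreover,
\begin{gather}
\cG(u',\phi,x)\le\phi(e_{1})+\dots+\phi(e_{d})+M,\label{Gtr}\\
\cG(u',\phi,x)\le\cG(\tilde u',\psi,x)
+N\big(|u'-\tilde u'|+\max_{\Sigma}(\phi-\psi)^{+}\big).\label{Gmon}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{X:X\le\phi\}$ is nonempty, and the supremum may be taken over
a countable dense subset of it, which gives measurability. On this set
$\tr X\le\sum_{i}\phi(e_{i})$, which gives \eqref{Gtr} and finiteness.
If $\phi\in\cS$, the supremum is attained at $X=\phi$. Finally, let
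$t=\max_{\Sigma}(\phi-\psi)^{+}$. Then $X\le\phi$ implies $X-tI\le\psi$,
so \eqref{Gmon} follows from the Lipschitz continuity of $G$.
\end{proof}

\section{An auxiliary equation}\label{aux}

Let $h\in(0,1]$ and $\Omega_{h}=\{x:\rho(x)>h\}$. For
$w\in C^{1}(\bar\Omega)$ and $x\in\Omega_{h}$ define
$D^{2}_{h}w(x)\in C(\Sigma)$ by
$$
D^{2}_{h}w(x)(\xi)=h^{-2}\big[w(x+h\xi)-2w(x)+w(x-h\xi)\big],
$$
and put
$$
\Delta_{h}w(x)=\sum_{i=1}^{d}D^{2}_{h}w(x)(e_{i}),\qquad
G_{h}[w](x)=\cG\big(w(x),Dw(x),D^{2}_{h}w(x),x\big).
$$
The function $G_{h}[w]$ is measurable, because $\cG$ is measurable in
$x$ and continuous in $(u',\phi)$, and $D^{2}_{h}w$ is a continuous
$C(\Sigma)$-valued function. Let $\beta(t)=\max(-\bar H,\min(t,K))$ and
$$
f_{h}[w]=\beta(-G_{h}[w]/h)\quad\text{in }\Omega_{h},\qquad
f_{h}[w]=0\quad\text{in }\Omega\setminus\Omega_{h}.
$$
The auxiliary problem is
\begin{equation}\label{pen}
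P[v_{h}]=f_{h}[v_{h}]\quad\text{a.e.\ in }\Omega,\qquad
v_{h}=g\quad\text{on }\partial\Omega.
\end{equation}
We abbreviate $\Lambda_{p}=\bar H+K+\|g\|_{W^{2}_{p}(\Omega)}$. No
constant $N$ or $N_{p}$ below depends on $h$.

\begin{lemma}\label{exist}
Problem \eqref{pen} has a solution $v_{h}$ such that
$\|v_{h}\|_{W^{2}_{p}(\Omega)}\le N_{p}\Lambda_{p}$ for all
$p\in(d,\infty)$.
\end{lemma}

\begin{proof}
For $w\in C^{1}(\bar\Omega)$ let $Tw$ be the solution given by Theorem
\ref{convex} with $f=f_{h}[w]$. Since $|f_{h}[w]|\le\bar H+K$, we have
$\|Tw\|_{W^{2}_{p}(\Omega)}\le N_{p}\Lambda_{p}$. So the range of $T$ is
relatively compact in $C^{1}(\bar\Omega)$.

If $w_{n}\to w$ in $C^{1}(\bar\Omega)$, then $f_{h}[w_{n}]\to f_{h}[w]$
uniformly by \eqref{Gmon}. Hence $Tw_{n}\to Tw$ uniformly by \eqref{lin}
and (A), and then in $C^{1}(\bar\Omega)$ by compactness. By Schauder's
theorem $T$ has a fixed point $v_{h}$.
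\end{proof}

By the definition of $\beta$ we have $-\bar H\le P[v_{h}]\le K$ a.e.\ in
$\Omega$, and a.e.\ in $\Omega_{h}$
\begin{equation}\label{switch}
G_{h}[v_{h}]\le-hK\ \Longrightarrow\ P[v_{h}]=K,\qquad
G_{h}[v_{h}]\ge h\bar H\ \Longrightarrow\ P[v_{h}]=-\bar H.
\end{equation}
Therefore, with $\Psi(s,t)=\max\big(\min(s,t+\bar H),\,t-K\big)$,
\begin{equation}\label{almost}
-hK\le\Psi(G_{h}[v_{h}],P[v_{h}])\le h\bar H
\quad\text{a.e.\ in }\Omega_{h}.
\end{equation}
Here the first implication in \eqref{switch} gives the lower bound and
the second gives the upper bound.

\begin{lemma}\label{lap}
If $p\in(d,\infty)$ and $\rho(y)>2h$, then
$$
-\Delta_{h}v_{h}(y)\le N_{p}\Lambda_{p}\,\rho^{-d/p}(y).
$$
\end{lemma}

\begin{proof}
Let $r=\rho(y)/2$ and $B=B_{r}(y)\subset\Omega_{h}$. In $B$ put
$w=-\Delta_{h}v_{h}$, and let $\bar v$ be the average of the $2d$
translates $v_{h}(\cdot\pm he_{i})$. Then $v_{h}=\bar v+h^{2}w/(2d)$.
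Since $P$ is convex and independent of $x$, we have $P[\bar v]\le K$.
Since $P$ is subadditive and positive homogeneous,
$$
P[v_{h}]\le K+\frac{h^{2}}{2d}P[w]\quad\text{a.e.\ in }B.
$$
On the set $V=\{x\in B:w(x)>M+K\}$ we have
$G_{h}[v_{h}]\le M-w\le-hK$ by \eqref{Gtr}, so $P[v_{h}]=K$ a.e.\ on $V$
by \eqref{switch}. It follows that $P[w]\ge0$ a.e.\ on $V$.

By \eqref{lin}, $P[w]=Lw$ for some $L\in\bL_{\hat\delta}$. As $w>0$ on
$V$, also $L^{0}w\ge0$ a.e.\ on $V$. The function $z=[(w-M-K)^{+}]^{2}$
belongs to $W^{2}_{p}(B)$, and
$$
L^{0}z=2(w-M-K)^{+}L^{0}w+2\cdot\mathbf 1_{V}\,a_{ij}D_{i}wD_{j}w\ge0
\quad\text{a.e.\ in }B.
$$
Now (B), applied to $z$ with $q=p/2$, gives
$$
w(y)\le M+K+N_{p}r^{-d/p}\|w\|_{L_{p}(B)}.
$$
By Taylor's formula
$w=-\sum_{i}\int_{-1}^{1}(1-|t|)D_{ii}v_{h}(\cdot+the_{i})\,dt$, so
$\|w\|_{L_{p}(B)}\le N_{p}\Lambda_{p}$ by Lemma \ref{exist}. It remains
to note that $M+K\le N\Lambda_{p}$ and $r\le\diam\Omega$.
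\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The Hessians of $v_{h}$ are only known to converge weakly along a
sequence. The following lemma, in which no equation appears, makes up
for this.

\begin{lemma}\label{touch}
Let $p>d$ and $\varepsilon>0$. Suppose that $w_{n}$ is a bounded
sequence in $W^{2}_{p}(\Omega)$ and $w_{n}\to0$ uniformly. Let
$\Gamma_{n}$ be the set of $x\in\Omega$ such that
\begin{equation}\label{contact}
w_{n}(z)\le w_{n}(x)+Dw_{n}(x)\cdot(z-x)+\frac\varepsilon2|z-x|^{2}
\quad\text{for all }z\in\Omega.
\end{equation}
Then almost every $x\in\Omega$ belongs to infinitely many $\Gamma_{n}$.
\end{lemma}

\begin{proof}
The sets $\Gamma_{n}$ are relatively closed in $\Omega$. If the
assertion fails, there is a compact set $E\subset\Omega$ of measure
$|E|>0$ that is disjoint from $\Gamma_{n}$ for all large $n$. Put
\begin{gather*}
r_{n}=2(\sup|w_{n}|/\varepsilon)^{1/2}+1/n,\qquad
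U_{n}=\{x:0<\dist(x,E)<r_{n}\},\\
\Phi_{n}(x)=x-Dw_{n}(x)/\varepsilon .
\end{gather*}
The sets $U_{n}$ are open, and $|U_{n}|\to0$ because $r_{n}\to0$. Let
$n$ be so large that $E\cap\Gamma_{n}=\emptyset$ and
$r_{n}<\dist(E,\partial\Omega)$.

Given $y\in E$, let $x$ maximize $w_{n}(z)-\varepsilon|z-y|^{2}/2$ over
$z\in\bar\Omega$. Comparison with $z=y$ shows that $|x-y|<r_{n}$, so
$x\in\Omega$. Hence $Dw_{n}(x)=\varepsilon(x-y)$, that is,
$y=\Phi_{n}(x)$, and the maximality of $x$ becomes \eqref{contact}. Thus
$x\in\Gamma_{n}$, so $x\notin E$, and therefore $x\in U_{n}$. We have
shown that $E\subset\Phi_{n}(U_{n})$.

Write $U_{n}$ as a countable union of nonoverlapping closed cubes $Q$.
By Morrey's inequality,
$\diam\Phi_{n}(Q)\le N_{p}|Q|^{1/d-1/p}\|D\Phi_{n}\|_{L_{p}(Q)}$.
With H\"older's inequality this yields
$$
|E|\le N_{p}\sum_{Q}|Q|^{1-d/p}\|D\Phi_{n}\|^{d}_{L_{p}(Q)}
\le N_{p}|U_{n}|^{1-d/p}\|D\Phi_{n}\|^{d}_{L_{p}(\Omega)}.
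$$
The right-hand side tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exist} there are $h_{n}\to0$ such that $v_{n}=v_{h_{n}}$
converges in $C^{1}(\bar\Omega)$. The limit $v$ equals $g$ on
$\partial\Omega$ and satisfies \eqref{est2} for every $p>d$.

\smallskip
{\bf 1}. \emph{The equation.} Fix $\varepsilon>0$ and apply Lemma
\ref{touch} to $w_{n}=v_{n}-v$. Almost every $x\in\Omega$ has the
following three properties: $v$ and all $v_{n}$ have second-order Taylor
expansions at $x$; \eqref{almost} holds at $x$ whenever
$h=h_{n}<\rho(x)$; and $x\in\Gamma_{n}$ along a subsequence, which may
depend on $x$.

Fix such an $x$. For large $n$ in the subsequence, \eqref{contact} gives
$$
D^{2}v_{n}(x)\le D^{2}v(x)+\varepsilon,\qquad
D^{2}_{h_{n}}v_{n}(x)\le D^{2}_{h_{n}}v(x)+\varepsilon
\quad\text{on }\Sigma.
$$
The Taylor expansion of $v$ shows that $D^{2}_{h_{n}}v(x)\to D^{2}v(x)$
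in $C(\Sigma)$. Hence, by \eqref{ell} and Lemma \ref{extend}, along the
subsequence we have at $x$
$$
P[v_{n}]\le P[v]+N\varepsilon+o(1),\qquad
G_{h_{n}}[v_{n}]\le G[v]+N\varepsilon+o(1).
$$
The function $\Psi$ is nondecreasing and Lipschitz in both arguments, so
the lower bound in \eqref{almost} gives
$\Psi(G[v],P[v])\ge-N\varepsilon$ at $x$.

The same argument with $w_{n}=v-v_{n}$ and the upper bound in
\eqref{almost} gives $\Psi(G[v],P[v])\le N\varepsilon$ a.e. Let
$\varepsilon\to0$ along a sequence. Since $G\le P+\bar H$, we obtain
$$
\max(G[v],P[v]-K)=\Psi(G[v],P[v])=0\quad\text{a.e.\ in }\Omega.
$$
By Lemma \ref{reduce}, $v$ solves \eqref{cut}.

\smallskip
{\bf 2}. \emph{The estimates.} Since $v_{n}\to v$ uniformly,
$\Delta_{h_{n}}v_{n}\to\Delta v$ in the sense of distributions. So Lemma
\ref{lap} gives $-\Delta v\le N_{p}\Lambda_{p}\rho^{-d/p}$ a.e. By
\eqref{gap} and $P[v]\le K$,
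\begin{equation}\label{last}
(\delta/2)|D^{2}v|\le P[v]-\Delta v\le K+N_{p}\Lambda_{p}\rho^{-d/p}
\quad\text{a.e.\ in }\Omega.
\end{equation}
This proves \eqref{est4} and shows that $v\in C^{1,1}_{loc}(\Omega)$.

Take $p=2d$ in \eqref{est2} and \eqref{est4}. Since
$W^{2}_{2d}(\Omega)$ is embedded in $C^{0,1}(\bar\Omega)$ and
$\rho\le N\rho^{1/2}$, we get $v\in C^{0,1}(\bar\Omega)$ and
\eqref{est1}. Uniqueness and \eqref{est3} are contained in Lemma
\ref{linear}.
\end{proof}

\begin{remark}\label{otherP}
Theorem \ref{main} and \eqref{est4} remain true, with constants
depending also on $\sigma$, for any $P(u)$ that is convex, positive
homogeneous of degree one, $\sigma$-elliptic for some
$\sigma\le\delta/2$, and such that
$$
P(u)\ge P_{\delta/2}(u)-(u'_{0})^{+}.
$$
The operator of \cite{Kr12} is of this kind, with
$\sigma=\sigma(d,\delta)$. Indeed, it is a maximum of linear forms in
which $a$ and $b$ take all the values allowed in $\cA_{\delta/2}$, and
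$c$ independently takes all values in $[1,2/\delta]$.

To prove the claim, put $H_{\mu}=H-(u'_{0}-\mu)^{+}$ for $\mu\ge0$. This
function is $\sigma$-elliptic and $H_{\mu}[0]=H[0]$. By \eqref{lin} and
(A), any solution of \eqref{cut} with $H_{\mu}$ instead of $H$ satisfies
$|v|\le N_{1}(\bar H+\sup|g|)$, where $N_{1}$ is independent of $\mu$.
Let $\mu$ be this bound, so that $H_{\mu}[v]=H[v]$ for such a solution.
By \eqref{gap} for $P_{\delta/2}$,
$$
H_{\mu}(u,x)-(\bar H+\mu)\le P(u)-(\delta/2)|u''|.
$$
Hence Sections \ref{form}--\ref{proof} apply to $H_{\mu}$ and $P$, with
$\bar H+\mu$ instead of $\bar H$ and with ellipticity constant $\sigma$.
The only other change is an additional term $v^{+}\le\mu$ in
\eqref{last}. Since $\mu\le N_{p}\Lambda_{p}$, the estimates keep their
form. Lemma \ref{linear} applies directly to $H$ and $P$.
\end{remark}

\end{document}
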